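\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large\bf Crossover from one to two Kohn modes in asymmetric parabolic
quantum wells}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\it Abstract}
\end{center}

{\it
\noindent We obtain in closed form the far-infrared spectrum of a wide,
weakly asymmetric quantum well made of two half-parabolas, with or without an
in-plane magnetic field, throughout the crossover from one resonance to two.
The formula is the exact scaling limit of the quantum self-consistent-field
equations. We prove this at any positive temperature in the random-phase
approximation, and in the local-density approximation whenever the
equilibrium state is stable and has a flat interior. The spectrum is a
universal function of $N_s/N_*$, where $N_s$ is the sheet density and $N_*$ is
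an explicit crossover density. At each multiple of $N_*$ a new line crosses
one of the Kohn frequencies, with oscillator strength exactly $1/3$. At high
density the other Kohn line becomes a ladder of quarter-wave plasmons. Without
viscosity the weak resonance recedes from the strong one at low $N_s$, in
field sweeps as well as in frequency sweeps. With a purely viscous coupling
the two resonances merge, which is the trend reported in experiment.}

\vspace{1cm}

Electrons in a wide parabolic quantum well (PQW) form a nearly uniform slab
whose width is proportional to the sheet density $N_s$. By the generalized
Kohn theorem \cite{bjh}, long-wavelength light excites only the center of mass
of this slab, so that the resonance does not depend on $N_s$ \cite{kar}.
Departures from parabolicity couple the center of mass to the internal modes
and make them visible in the far-infrared (FIR) spectrum.

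Ying {\it et al.} \cite{yin} measured this effect, with an in-plane magnetic
field, in a well whose two halves have different curvatures. They found one
line at low $N_s$ and two at high $N_s$, and explained the latter with the
classical local theory of Magarill and Chaplik. Tamborenea and Das Sarma
\cite{tds} reproduced both limits numerically for this sample in the
local-density approximation (LDA). At intermediate densities their weaker line
moves away from the stronger one as $N_s$ decreases, whereas the measured
lines appear to merge. They left this discrepancy open. As possible causes
they named the difference between field and frequency sweeps, and a
relaxation time that depends on field and density.

In this paper we solve the crossover analytically. For a wide slab and a small
asymmetry we show that the quantum response equations reduce to a
one-dimensional boundary-value problem with explicit coefficients. Its
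solution gives the position, strength and shape of every mode in the
crossover. It accounts for the motion of the lines found in Ref.~\cite{tds},
and shows that in this limit neither of the two suggested causes reverses that
motion, while viscosity does.

Standing plasmons in PQW have been studied with hydrodynamic models
\cite{hydro}, and Dobson \cite{dob} stressed the constraints that Kohn's
theorem places on such models. More recent work treats confined plasmons in
doped layers \cite{vas} and gives a semiclassical theory of inhomogeneous
plasmas in the random-phase approximation (RPA) \cite{rei}. The bulk RPA
dispersion that appears below is known \cite{hor}, and the viscous correction
to the LDA is due to Vignale and Kohn \cite{vk}. Here we assume no fluid
closure, boundary condition or semiclassical limit, and we allow any number of
occupied Landau levels.

We use units $\hbar=m^\ast=e^2/\epsilon_s=k_B=1$, with $\epsilon_s$ the
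dielectric constant. The confining potential is $V=\omega_1^2z^2/2$ for $z>0$
and $V=\omega_2^2z^2/2$ for $z<0$. With $\omega_c\ge0$ the cyclotron
frequency, we define
\begin{equation}
\omega_{1,2}^2=\omega_0^2\mp\frac{\Delta}{2},\quad
\omega_{Kj}^2=\omega_j^2+\omega_c^2,\quad
\Omega^2=\omega_0^2+\omega_c^2,\quad
n_0=\frac{\omega_0^2}{4\pi},\quad a=\frac{N_s}{2n_0}.
\end{equation}
Thus $\Delta>0$ is the asymmetry, $\omega_{K1,K2}$ are the Kohn frequencies of
the two halves, and $a$ is the half-width of the slab. The field is along $y$,
and the kinetic momentum is $\vec\pi=(p_x+\omega_cz,p_y,p_z)$. The equilibrium
density matrix is $\gamma=F(h)$, where $F(E)=1/(1+e^{E/T})$ and
\begin{equation}
h=\frac{\vec\pi^{\,2}}{2}+U,\qquad U=\Phi+v_{xc}(n),\qquad
\Phi=V-2\pi\!\int|z-z'|\,n(z')\,dz'-\mu .
\label{scf}
\end{equation}
Here $n(z)$ is the (bounded) density of $\gamma$, with $\int n=N_s$. Traces
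are per unit area and include spin. We take $v_{xc}$ smooth for $n>0$, write
$f_{xc}=dv_{xc}/dn$, and assume $0\le-v_{xc}\le\kappa n^{1/3}$ and
$n|f_{xc}|\le\kappa n^{1/3}$. The RPA is the case $\kappa=0$. The uniform gas
of density $n_0$ has a constant potential $U_0$ and density matrix $\gamma_0$.
We denote its mean value of $\pi_z^2$ per electron by $\theta$.

We write the response to a unit force $e^{-i\omega t}$ along $z$ as
$\delta\gamma=i[O,\gamma]$, and call its density $\delta n_O=dP_O/dz$ and its
$z$-current $nv_O$. Let $X[\psi]$ denote multiplication by $\int^z\psi$. The
linearized equation of motion is
\begin{equation}
(D+\mathcal V-i\omega)O=z,\qquad
DO=i[h,O]-4\pi X[P_O]+f_{xc}\,\delta n_O .
\label{lin}
\end{equation}
The term $\mathcal VO=-X[\nu(nv_O')'/n]$ describes an optional longitudinal
viscosity $\nu\ge0$, taken constant. For $\nu=0$, Eq.~(\ref{lin}) is the
theory used in Ref.~\cite{tds}. The conductivity is
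$\tilde\sigma_{zz}=\int nv_O\,dz$, and the absorption in the Voigt geometry is
proportional to $(\omega_c^2/\omega^2)\,{\rm Re}\,\tilde\sigma_{zz}$. A
relaxation time enters through $\omega^2\to\omega^2+2i\omega/\tau$, so we work
at ${\rm Im}\,\omega>0$.

We measure $O$ in the usual energy norm \cite{tho},
\begin{align}
\|O\|^2&=Q(O)+4\pi\!\int|P_O|^2+\int f_{xc}|\delta n_O|^2,\label{norm}\\
Q(O)&=\sum_{ij}(F_i-F_j)(E_j-E_i)|O_{ji}|^2,\nonumber
\end{align}
where $E_i$ are the levels of $h$ and $F_i=F(E_i)$. An equilibrium is
{\it stable} if this form is nonnegative. The associated scalar product is
$(A|B)=-i\,{\rm Tr}\,\gamma[A^\dagger,DB]$, from which it follows that $D$ is
anti-Hermitian and that
\begin{equation}
(X[\psi]\,|\,O)=\int\bar\psi\,nv_O,\qquad
\|X[\psi]\|^2=\int n|\psi|^2,\qquad
(A|\mathcal VB)=\nu\!\int n\,\bar v_A'v_B' .
\label{ids}
\end{equation}
In particular $\tilde\sigma_{zz}=(z|O)$ and $\|z\|^2=N_s$. It suffices below
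that $O$ be a weak solution of Eq.~(\ref{lin}) obeying the energy inequality
${\rm Im}\,\omega\,\|O\|^2+(O|\mathcal VO)\le{\rm Re}\,(z|O)$, as every limit
of finite-basis solutions does.

The crossover takes place in the scaling limit
\begin{equation}
a\to\infty,\qquad \Delta a^2\ \mbox{and}\ (\omega^2-\Omega^2)a^2\
\mbox{fixed},\qquad \omega\to\Omega,\qquad {\rm Im}\,\omega>0,
\label{lim}
\end{equation}
at fixed $\omega_0$, $\omega_c$, $T$ and $\nu$. The letters $c$ and $C$ will
denote positive constants independent of $a$. We call the equilibria
{\it flat} if $U\ge-C$ and the following hold for every $\epsilon>0$.
\begin{itemize}
\item For $|z|\le(1-\epsilon)a$, the difference $U-U_0$ and its first two
derivatives are $O(a^{-2})$. So is the kernel of $\gamma-\gamma_0$ near the
diagonal, with up to three covariant derivatives in each argument.
\item For $\epsilon a\le|z|\le(1-\epsilon)a$, the same is true of derivatives
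of every order.
\end{itemize}
Nothing is required of the shape of the surfaces. Our results are as follows.

\medskip
{\it (A) Let the equilibria be flat and stable, and let
$\Omega\ne2\omega_c,3\omega_c$. Put
\begin{equation}
\beta=\frac{3\omega_0^2\,\theta}{\omega_0^2-3\omega_c^2}+n_0f_{xc}(n_0),
\qquad \tilde\beta=\beta-i\Omega\nu,
\label{beta}
\end{equation}
and suppose $\tilde\beta\neq0$. Then in the limit (\ref{lim})
$\tilde\sigma_{zz}=-i\omega N_s\,G\,[1+o(1)]$, where
\begin{equation}
G=\frac{d_1+d_2}{2}+\frac{\tilde\beta}{2a^2}\,
\frac{(d_1-d_2)^2}{\xi_1^{-1}\cot\xi_1+\xi_2^{-1}\cot\xi_2},
\label{main}
\end{equation}
$d_j=1/(\omega_{Kj}^2-\omega^2)$ and
$\xi_j^2=(\omega^2-\omega_{Kj}^2)a^2/\tilde\beta$.}

\medskip
{\it (B) For every $T>0$ there is $\kappa_0>0$, independent of $N_s$, such
that for $\kappa\le\kappa_0$ all solutions of Eq.~(\ref{scf}) are flat and
stable in the limit (\ref{lim}). In particular, Eq.~(\ref{main}) holds in the
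RPA with no assumption on the equilibrium state.}

\medskip
To prove (A), we first note that $G$ is the average over $|z|<a$ of the
solution of
\begin{equation}
Lu\equiv-\tilde\beta u''+(V''+\omega_c^2-\omega^2)u=1,\qquad u'(\pm a)=0 .
\label{bvp}
\end{equation}
Indeed, $u=d_j+C_j\cos[\xi_j(1-|z|/a)]$ in half $j$. Matching at $z=0$ gives
$C_1\xi_1\sin\xi_1=-C_2\xi_2\sin\xi_2$ and
$C_1\cos\xi_1-C_2\cos\xi_2=d_2-d_1$, and averaging gives Eq.~(\ref{main}). The
solution is unique, and ${\rm Im}\,G>0$, because
${\rm Im}\int\bar uLu<0$ for $u\ne0$. In the limit (\ref{lim}) it has the form
$a^2\hat u(z/a)$ with a fixed function $\hat u$.

We approximate $\hat u''$ in $L^2(-1,1)$ by a smooth function of zero mean
that vanishes near $0$ and $\pm1$. For any $\epsilon>0$ this yields a smooth
trial displacement, again called $u=a^2\hat u(z/a)$, with
$(2a)^{-1}\int_{-a}^a|Lu-1|^2\le\epsilon^2$. It is linear near the junction,
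constant near and beyond each surface, and satisfies $u^{(j)}=O(a^{2-j})$.
From $u$ we now build an approximate solution of the quantum
equation~(\ref{lin}).

We represent operators by their Weyl symbols, which will be polynomials in
$\pi_x$ and $\pi_z$. Let $\partial=\partial/\partial\pi_z$,
$\mathcal D=\partial_z+\omega_c\,\partial/\partial\pi_x$ and
$R=\pi_z\,\partial/\partial\pi_x-\pi_x\partial$, and let
$\langle\cdot\rangle(z)$ be the momentum integral against the Wigner function
of $\gamma$. Moments odd in $\pi_z$ vanish, since the subband wave functions
are real. For symbols of degree at most three the Moyal expansion of a
commutator terminates, and gives exactly
\begin{align}
i[h,O]&=(\pi_z\partial_z+\omega_cR)\,O-U'\partial O
+\tfrac1{24}U'''\partial^3O,\label{moy}\\
P_O&=\langle\partial O\rangle-\tfrac1{24}\langle\partial^3O\rangle'',
\label{pol}\\
nv_O&=\langle\mathcal DO\rangle+\langle\pi_z\partial O\rangle'
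-\tfrac18\langle\mathcal D\partial^2O\rangle''.\label{cur}
\end{align}
We set $\tilde O=O_0+O_1+O_2+O_3+O_\ast$, where
\begin{equation}
O_0=-i\,\frac{\omega^2-\omega_c^2}{\omega}\,X[u],\qquad
O_j=u^{(j-1)}A_j\quad(j=1,2,3),\qquad
O_\ast=X[u'U'\partial^2A_2],
\end{equation}
\begin{equation}
A_1=-\pi_z-i\frac{\omega_c}{\omega}\pi_x,\qquad
A_{j+1}=(i\omega-\omega_cR)^{-1}\pi_zA_j .
\end{equation}
With $w=\pi_z+i\pi_x$ one has $R\,w^k\bar w^l=i(k-l)w^k\bar w^l$. The inverse
is therefore bounded on the polynomials that occur, because
$\Omega\ne2\omega_c,3\omega_c$. Explicitly,
\begin{align}
A_2&=\frac{i}{4\omega}\left[\frac{\omega+\omega_c}{\omega-2\omega_c}\,w^2
+2w\bar w+\frac{\omega-\omega_c}{\omega+2\omega_c}\,\bar w^2\right],\\
A_3&=\frac{3}{8\omega}\left[\frac{w^2\bar w}{\omega-2\omega_c}
+\frac{w\bar w^2}{\omega+2\omega_c}\right]
+\mbox{multiples of $w^3$ and $\bar w^3$}.
\end{align}
In the uniform gas $w\bar w$ has mean $2\theta$ and $w^2$ has mean zero. Hence
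$\partial A_3$ has mean $3\theta/(\omega^2-4\omega_c^2)$.

We next apply $D+\mathcal V-i\omega$ to $\tilde O$ and collect five
contributions.

(i) The free part $\pi_z\partial_z+\omega_cR-i\omega$, acting on
$O_0+\dots+O_3$, telescopes to
$X[(\omega_c^2-\omega^2)u]+u'''\pi_zA_3$. The last coefficient is $O(1/a)$.
The rest of $D$ annihilates $O_0$ and $O_\ast$.

(ii) For $O_1$ we have $P=-nu$. By Poisson's equation $\Phi''=V''-4\pi n$, the
rest of $DO_1$ is exactly
\begin{equation}
uU'+4\pi X[nu]-f_{xc}(nu)'=X\big[V''u+u'\Phi'-(nf_{xc}u')'\big],
\label{kohn}
\end{equation}
up to an irrelevant constant. Where $u$ is constant, the self-consistent
potential drops out. This local form of Kohn's theorem is the reason why the
surfaces need no analysis. Where $u'\ne0$, flatness reduces the bracket to
$V''u-n_0f_{xc}(n_0)u''+O(1/a)$.

(iii) For $O_2$ we have $P=u'\langle\partial A_2\rangle$. First moments vanish
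in the uniform gas, so $P$, $P'$ and $P''$ are $O(1/a)$, and the induced
potential is $X[O(1/a)]$. The $\pi_z$ part of $-u'U'\partial A_2$ is cancelled
by $DO_\ast$. (This part would have infinite norm, since $U''$ jumps at
$z=0$.) There remain $-i\omega O_\ast=X[O(1/a)]$ and a term $\psi\pi_x$ with
$\psi,\psi'=O(1/a)$.

(iv) The operator $O_3$ is supported away from the junction and the surfaces.
By Eq.~(\ref{pol}) and flatness, its Hartree potential is
\[
X\!\left[-\frac{3\omega_0^2\theta}{\omega^2-4\omega_c^2}\,u''+O(1/a)\right].
\]
Its exchange-correlation potential is $X[O(a^{-2})]$, and the terms containing
$U'$ and $U'''$ have coefficients $O(a^{-2})$.

(v) Equation (\ref{cur}) gives $v_{\tilde O}=-i\omega u+\tilde v$, where
$\tilde v$ vanishes near and beyond the surfaces, and
$\tilde v,\tilde v'=O(1)$. Near the junction the bound on $\tilde v'$ involves
$\langle\pi_z^2\rangle''$, which is $O(a^{-2})$ by the equilibrium force
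balance $\langle\pi_z^2\rangle'=-nU'-\omega_c\langle\pi_x\rangle$. Thus
$\mathcal V\tilde O=X[i\omega\nu u''+O(1/a)]+\mathcal VX[\tilde v]$.

A remainder $X[O(1/a)]$ has squared norm $O(N_s/a^2)$. Every other remainder
in (i)--(iv) is a differential operator $S$ supported in the interior, with
coefficients $O(1/a)$. Since $E_i\ge-C$,
\[
Q(S)\le{\rm Tr}\,\gamma\,[S^\dagger(h+C)S+S(h+C)S^\dagger].
\]
By flatness this is also $O(N_s/a^2)$. So are the other two terms of
Eq.~(\ref{norm}), by Eq.~(\ref{pol}), which remains exact in degree four.
Flatness also implies that the fraction of electrons outside $|z|<(1-s)a$
tends to $s$, for each $0<s<1$. As $Lu$ is bounded, this gives
$\|X[Lu-1]\|\le N_s^{1/2}(\epsilon+o(1))$. Adding (i)--(v), we obtain
\begin{equation}
(D+\mathcal V-i\omega)\tilde O=z+r+\mathcal VX[\tilde v],\qquad
\|r\|\le N_s^{1/2}\,(\epsilon+o(1)).
\end{equation}
Because $D$ is anti-Hermitian, the error $Y=\tilde O-O$ obeys
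\[
{\rm Im}\,\omega\,\|Y\|^2+(Y|\mathcal VY)\le
\|r\|\,\|Y\|+CN_s^{1/2}(Y|\mathcal VY)^{1/2}.
\]
Now ${\rm Im}\,\omega\ge c/a^2$, with $c$ independent of $\epsilon$, so
$\|Y\|\le c^{-1}a^2N_s^{1/2}(\epsilon+o(1))$. It follows that
$\tilde\sigma_{zz}$ differs from $(z|\tilde O)=-i\omega\int nu+O(N_s)$ by at
most $c^{-1}a^2N_s(\epsilon+o(1))$. Since $G/a^2$ is fixed and nonzero,
letting $a\to\infty$ and then $\epsilon\to0$ proves (A).

We turn to (B), which is a statement about screening. The method is related to
Levitt's treatment of defects in a crystal at positive temperature \cite{lev}.
We use the following locality estimate. If $U\ge-C$, the kernels
$\gamma^{(m)}=h^mF(h)$ are bounded, and their first variations satisfy
\begin{equation}
|\delta\gamma^{(m)}(\vec r,\vec r\,')|\le
C_m\int e^{-\alpha|z-z''|}\,|\delta U(z'')|\,dz'',\qquad\alpha>0.
\label{loc}
\end{equation}
To see this, write $\gamma^{(m)}=e^{-h/4T}g(h)e^{-h/4T}$. Represent the
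exponentially decreasing function $g$ by a Cauchy integral, on a contour that
passes between the poles of $F$ and opens into a sector. On this contour the
resolvent remains bounded under conjugation by weak exponential weights
\cite{ct}. The heat kernels have Gaussian bounds by the Feynman--Kac formula.
A product of a heat kernel and a resolvent therefore has a bounded,
exponentially decaying kernel. Varying the three factors, by Duhamel's formula
and the resolvent identity, gives Eq.~(\ref{loc}). In particular the static
susceptibility $\chi=-\delta n/\delta U$, which is symmetric and nonnegative
as an operator, obeys $|\chi(z,z')|\le Ce^{-\alpha|z-z'|}$.

First we show that $U\ge-C$. From $\Phi''\le\omega_2^2$ we have
\begin{equation}
\Phi'^2\le2\omega_2^2\,(\Phi-\min\Phi).
\label{grad}
\end{equation}
Let $I$ be the interval of length 2 centered at a minimum of $\Phi$. On $I$ we
have $\Phi\le\min\Phi+\omega_2^2/2$ and $|\Phi'|\le\omega_2^2$, so Poisson's
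equation gives $\int_In\le\omega_2^2/\pi$. Suppose that $M=-\inf U$ is large.
The bound $F(E)\le e^{-E/(T+M)}$ gives $n\le C(T+M)^{3/2}$, and hence
$U\le-M+C(T+M)^{1/2}$ on $I$. Choose orthonormal orbitals supported in $I$,
more than $4\omega_2^2/\pi$ per unit area, with bounded kinetic energy. In
each of them the positive operator $h+M$ has mean at most $M/2$. At least half
of the spectral weight then lies at $h\le0$, so each orbital has occupation at
least $1/4$. This contradicts the bound on $\int_In$. Therefore $U\ge-C$, and
$n\le C$.

Next we locate the surfaces. By Eq.~(\ref{grad}), $(\Phi+C)^{1/2}$ is
Lipschitz. In the Feynman--Kac formula for $e^{-h/T}\ge F(h)$, paths that stay
within $c\,\Phi(z)^{1/2}$ of a point with large $\Phi(z)$ see
$U\ge\Phi(z)/2-C$. The other paths have probability at most $Ce^{-c\Phi(z)}$.
Thus $n\le Ce^{-c\Phi}$, and $\Phi''\ge\omega_0^2/2$ wherever $\Phi$ exceeds
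some constant $M_0$. For large $N_s$ the set $\Phi\le M_0$ is consequently an
interval $[z_-,z_+]$, with only $O(1)$ electrons per unit area outside it.
Gauss's law reads $\Phi'=V'-2\pi N_s+4\pi\int_z^\infty n$, and
$\Phi'(z_\pm)=O(1)$ by Eq.~(\ref{grad}). Hence $z_\pm=\pm a+O(1)$. So $\Phi$
and $\Phi'$ are bounded for $|z|\le a$, and $\Phi$ grows at most quadratically
outside.

Now let $\phi=\Phi-U_0+v_{xc}(n_0)$, and let $\bar\chi$ be the average of
$\chi$ over the potentials $U_0+t(U-U_0)$, $0\le t\le1$. Then
$n-n_0=-\bar\chi(U-U_0)$ and $U-U_0=\phi+J(n-n_0)$, where the difference
quotient $J(z)$ of $v_{xc}$ satisfies $|J|\le C\kappa$. For small $\kappa$ the
Neumann series defines $\tilde\chi=(1+\bar\chi J)^{-1}\bar\chi$. Its kernel is
symmetric and decays exponentially, and
$\|\tilde\chi-\bar\chi\|\le C\kappa$. Poisson's equation becomes
\begin{equation}
(-\partial_z^2+4\pi\tilde\chi)\,\phi=\omega_0^2-V''=O(a^{-2}).
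\label{scr}
\end{equation}
For real $\psi$ supported in $|z|\le a$,
\begin{align*}
\int\psi\,\bar\chi\psi&=\int\psi^2\,(\bar\chi1)
-\tfrac12\iint\bar\chi(z,z')\,[\psi(z)-\psi(z')]^2\\
&\ge c\int\psi^2-C\int\psi'^2 .
\end{align*}
Here $\chi1$ is the density of $-F'(h)\ge c\,e^{-h/T}$. It is bounded below in
the slab, by the Feynman--Kac formula at fixed in-plane momentum and Jensen's
inequality. Since also $\bar\chi\ge0$, we may apply the last estimate to a
small fraction of $\bar\chi$ and drop the rest. For small $\kappa$, the
operator in Eq.~(\ref{scr}) is thus bounded below by some $c>0$ on such
$\psi$.

Let $\zeta$ be a smooth cutoff equal to 1 for $|z|\le a-1$ and to 0 for
$|z|\ge a$. Inside the slab $\zeta\phi$ satisfies Eq.~(\ref{scr}) with an
additional source $O(e^{-c(a-|z|)})$. We multiply by
$e^{-2b|z-z_1|}\zeta\phi$ and integrate. The weight changes the lower bound by
$O(b^2)$, so for small fixed $b$
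\[
\big\|e^{-b|z-z_1|}\zeta\phi\big\|_{L^2}\le
C\big(a^{-2}+e^{-b(a-|z_1|)}\big).
\]
Together with Eq.~(\ref{scr}), this shows that $\phi$, $\phi'$, $\phi''$,
$n-n_0$ and $U-U_0$ are $O(a^{-2})$ for $|z|\le(1-\epsilon)a$. By
Eq.~(\ref{loc}), so is the deviation of each $\gamma^{(m)}$ from its value in
the uniform gas. We apply interior elliptic estimates to
$h\gamma^{(m)}=\gamma^{(m+1)}$, in each argument in turn. They give the same
bound in $C^{1,1/2}$ for these deviations, hence for $n-n_0$ and $U-U_0$, and
then in $C^{3,1/2}$ for the deviations. Away from $z=0$, where $V''$ is
constant, the iteration continues to all orders. This proves flatness.

Finally, $(F_i-F_j)/(E_j-E_i)\le(F_i+F_j)/T$, so the Cauchy--Schwarz
inequality gives $|\int\psi\,\delta n_O|^2\le(2/T)\,Q(O)\int n|\psi|^2$.
Therefore $\int|\delta n_O|^2/n\le2Q(O)/T$. Since $n|f_{xc}|\le C\kappa$, the
form (\ref{norm}) is nonnegative for small $\kappa$. This completes the proof
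of (B).

We now describe the spectra, beginning with $\nu=0$. In this case
$\tilde\sigma_{zz}/(-i\omega N_s)$ is the Stieltjes transform of the
distribution of oscillator strength. By (A), this distribution converges, on
the scale $\omega^2-\Omega^2\sim\Delta$, to that of Eq.~(\ref{bvp}). The only
parameter left is
\begin{equation}
\eta=\frac{\Delta a^2}{2|\beta|}=\frac{\pi^2}{2}
\left(\frac{N_s}{N_*}\right)^2,\qquad
N_*=2\pi n_0\left(\frac{|\beta|}{\Delta}\right)^{1/2}.
\label{nstar}
\end{equation}
Line $m=0,1,\dots$ has position and strength
\begin{equation}
\omega^2=\Omega^2+{\rm sgn}(\beta)\,\frac{\Delta}{2}\,\Lambda_m,\qquad
f_m=\frac{\big(\int_{-1}^1u_m\,dy\big)^2}{2\int_{-1}^1u_m^2\,dy}.
\end{equation}
Here $\Lambda_m$ and $u_m$ are the Neumann eigenvalues and eigenfunctions of
$-\eta^{-1}d^2/dy^2+{\rm sgn}\,y$ on $[-1,1]$, with
$y=-{\rm sgn}(\beta)\,z/a$. The Kohn frequencies correspond to
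$\Lambda=\pm1$. By the Hellmann--Feynman theorem every $\Lambda_m$ decreases
strictly with $N_s$, so all lines move in the same direction.

For $N_s\ll N_*$, perturbation theory about the modes $1$ and
$\sin(\pi y/2)$ gives
\begin{equation}
\Lambda_0\simeq-\frac{\eta}{3},\qquad
\Lambda_1\simeq\frac12\left(\frac{N_*}{N_s}\right)^2,\qquad
f_1\simeq\frac{32}{\pi^2}\left(\frac{N_s}{N_*}\right)^4 .
\label{low}
\end{equation}
The coefficient $1/3$ is the average of $(1-|y|)^2$. There is one strong line
at $\Omega$, and a satellite that recedes and fades as $N_s$ decreases. This
happens although the slab is much wider than the magnetic length $l$. The
condition $a\gg l$ of Ref.~\cite{yin} is therefore not sufficient for two
lines to appear.

At $N_s=mN_*$ we have $2\eta=m^2\pi^2$. The function equal to 1 for $y>0$ and
to $\cos m\pi y$ for $y<0$ is then an eigenfunction with $m$ nodes, and
\begin{equation}
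\Lambda_m=1,\qquad f_m=\frac13\qquad(N_s=mN_*,\ m\ge1).
\end{equation}
The resonance near this Kohn frequency is thus carried by a succession of
different modes, each of which passes through it once. For $N_s<N_*$ we have
$\Lambda_1>1$ and $\Lambda_0<0$, so the weak line lies outside the doublet and
cannot merge with the strong one.

For $N_s\gg N_*$ and fixed $m$, the eigenfunction is $\cos[\xi(1+y)]$ for
$y<0$ and decays for $y>0$. The matching condition is $\xi\tan\xi=k\tanh k$,
with $k^2=2\eta-\xi^2\to\infty$. Hence $\xi\to(m+\frac12)\pi$, and
\begin{equation}
\Lambda_m+1\simeq\frac{(2m+1)^2}{2}\left(\frac{N_*}{N_s}\right)^2,\qquad
f_m\to\frac{4}{\pi^2(2m+1)^2}.
\end{equation}
These strengths add up to $1/2$. The Kohn line at $\Lambda=-1$ is a ladder of
quarter-wave standing plasmons, the first of which carries the fraction
$8/\pi^2$ of its weight. The rigid oscillation of one half of the slab,
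described in Ref.~\cite{tds}, is in this regime a superposition of the whole
ladder.

For the sample of Refs.~\cite{yin,tds}, $\omega_1=3.41$~meV and
$\omega_2=3.76$~meV. At $B=5.8$~T, with $m^\ast=0.067m_e$ and
$\epsilon_s=12.5$, one has $\omega_c\approx10$~meV,
$l\approx107$~\AA\ and $n_0\approx7.8\times10^{15}$~cm$^{-3}$. In the lowest
Landau level $\theta=\omega_c/2$, so the RPA gives
$\beta\approx-0.52\,\omega_0^2l^2$. Because $\beta<0$, the strong line rises
toward $\omega_{K2}$ with increasing $N_s$, and the weak line approaches
$\omega_{K1}$ from below. This is the evolution reported in Ref.~\cite{tds}.
Equation (\ref{nstar}) gives $N_*\approx0.9\times10^{11}$~cm$^{-2}$, or
$1.2\times10^{11}$~cm$^{-2}$ with local exchange, while the computed weak line
is close to $\omega_{K1}$ at $0.75\times10^{11}$~cm$^{-2}$. The slab is only
about ten magnetic lengths wide, so these numbers are estimates. At zero field
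$\beta=3\theta+n_0f_{xc}$ is positive for the same sample. The pattern is then
reversed, and the weak line approaches $\omega_2$ from above.

We can now examine the discrepancy at intermediate $N_s$. To leading order $G$
depends on frequency and field only through $\omega^2-\omega_c^2$, since
$\tilde\beta$ changes by $O(a^{-2})$ across the resonance and our estimates
are locally uniform in $\omega_c$. A field sweep therefore traces the mirror
image of a frequency sweep. A relaxation time $\tau(B,N_s)$ that varies slowly
across the resonance only convolves the spectrum with a Lorentzian. It can
hide the weak line, but it cannot reverse its motion.

The obstruction to merging is not specific to the LDA, as a standard sum-rule
argument \cite{ls} shows. For the full many-electron Hamiltonian let
$Z_1=\sum_i\max(z_i,0)$ and $Z_2=\sum_i\min(z_i,0)$. Internal forces cancel in
the equation of motion of $Z=Z_1+Z_2$, and $\sum_ip_{xi}$ is conserved.
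Between exact eigenstates separated by $\omega\ne0$ we therefore have
$\omega^2Z=\omega_{K1}^2Z_1+\omega_{K2}^2Z_2$. Relative to that of $Z$, the
$f$-sum of $Z_j$ is the fraction $p_j$ of electrons in half $j$, and the mixed
$f$-sum vanishes. So the variance of $\omega^2$ over the exact oscillator
strength is $p_1p_2\Delta^2$ at every $N_s$. Lines can merge only if this
variance is taken up by wings or by distant satellites.

Viscosity provides such wings, because it damps the relative motion of the two
halves and leaves the center of mass undamped. Consider the purely viscous
case $\tilde\beta=-i\Omega\nu$. The poles of $G$ lie at
$\omega^2=\Omega^2-i\Omega\nu\lambda/a^2$, where $\lambda$ is a Neumann
eigenvalue of $-d^2/dy^2+i\eta_\nu\,{\rm sgn}\,y$ and
$\eta_\nu=\Delta a^2/2\Omega\nu$. Taking the expectation value of this
operator shows that every pole has
$\omega_{K1}^2<{\rm Re}\,\omega^2<\omega_{K2}^2$. For real $\lambda$ put
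$\lambda+i\eta_\nu=(p+iq)^2$. The pole condition
$\xi_1\tan\xi_1+\xi_2\tan\xi_2=0$ becomes
\begin{equation}
p\sin2p=q\sinh2q,\qquad \eta_\nu=2pq .
\end{equation}
For $0<p<\pi/2$ the first equation defines $q(p)>0$. The product $2pq(p)$
vanishes at both ends of this interval, where $\lambda=0$ and $\pi^2/4$. Its
logarithm is strictly concave, because $\ln(p\sin2p)$ is concave in $p$ and
$\ln q$ is an increasing concave function of $\ln(q\sinh2q)$. It thus has a
single nondegenerate maximum, $\eta_\nu\approx1.4$, near $p=1.25$. The two
poles that are least damped at low density therefore coincide at
\begin{equation}
N_c\approx3.3\,n_0\,(\Omega\nu/\Delta)^{1/2}.
\end{equation}
As $N_s$ decreases to $N_c$ their frequency splitting closes as
$(N_s-N_c)^{1/2}$, and below $N_c$ both have ${\rm Re}\,\omega^2=\Omega^2$.
This is motional narrowing. The same kind of coalescence is known for spins
diffusing in a field gradient \cite{shd} and for imaginary step potentials
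\cite{zno}. For general $\tilde\beta$, the perturbation calculation of
Eq.~(\ref{low}) places the single low-density line at
\begin{equation}
\omega^2\simeq\Omega^2-\frac{\Delta^2N_s^2}{48\,n_0^2\,(\beta-i\Omega\nu)} .
\label{test}
\end{equation}
Its shift and its intrinsic width both grow as $N_s^2$, and their ratio
measures $\beta/\Omega\nu$.

In conclusion, we have derived the complete crossover spectrum of a wide,
weakly asymmetric PQW from the quantum self-consistent-field equations. The
result is unconditional at $T>0$ in the RPA and for weak exchange-correlation.
At $T=0$, or for the LDA at full strength, it assumes a stable equilibrium
with a flat interior. In the scaling limit the adiabatic theory always makes
the weak line recede at low density, whereas a purely viscous coupling makes
the lines merge. We have not calculated $\nu$ for the sample of
Ref.~\cite{yin}, so we have not shown that viscosity caused the merging seen
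there. A measurement of the shift and width in Eq.~(\ref{test}) would test
this explanation.

\end{document}
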